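\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Indecomposable summands of dual Weyl modules]{Indecomposable summands of dual Weyl modules for finite Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

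\begin{abstract}
Let $G$ be a simple algebraic group of rank at least $2$ in characteristic $p>0$. We prove that the restrictions of its dual Weyl modules to a finite Chevalley group $G(\F_q)$ have indecomposable summands of arbitrarily large dimension. Thus the finiteness theorem of Karagueuzian and Symonds for symmetric powers does not extend to dual Weyl modules. For simply laced $G$ we determine the flag varieties to which it does extend: they are exactly the projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $G$ is a simple, simply connected algebraic group over $k$, defined and split over $\F_p$. We fix a split maximal torus $T$ and a Borel subgroup $B \supset T$, whose roots we take to be the negative ones. The set of simple roots is $\Pi$, the fundamental weights are $\omega_\alpha$ for $\alpha\in\Pi$, and $X^+$ is the set of dominant weights. To $\lambda \in X^+$ belongs the dual Weyl module
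$$\nabla(\lambda)=\Ind_B^G\lambda .$$

For $J\subset \Pi$ we write $X_J^+$ for the set of non-negative integral combinations of the $\omega_\alpha$ with $\alpha\in J$. Let $Y_J$ be the quotient of $G$ by the standard parabolic subgroup whose Levi factor has simple roots $\Pi\setminus J$. The modules $\nabla(\lambda)$ with $\lambda\in X_J^+$ are the spaces of sections of the globally generated line bundles on the flag variety $Y_J$.

Let $q$ be a power of $p$ and restrict these modules to the finite group $G(\F_q)$. For $G=SL_2$ they are the symmetric powers of the natural module, and only finitely many indecomposable modules occur as their summands. Karagueuzian and Symonds \cite{KS} proved that the same holds for the symmetric powers of any module of any finite group over a finite field. In other words, it holds for the sections of line bundles on projective space. The problem we treat is whether this finiteness persists for the other dual Weyl modules, that is, for the other flag varieties. The answer is negative in every rank greater than one and in every characteristic.

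\begin{thm}\label{thmA}
Suppose $G$ has rank at least $2$. Then the $kG(\F_q)$-modules $\nabla(\lambda)$, $\lambda\in X^+$, have indecomposable summands of arbitrarily large dimension.
\end{thm}

In the simply laced case we can say exactly where the boundary lies.

\begin{thm}\label{thmB}
Suppose $G$ is simply laced and let $J\subset\Pi$ be non-empty. The following conditions on the $kG(\F_q)$-modules $\nabla(\lambda)$, $\lambda\in X_J^+$, are equivalent.
\begin{enumerate}
\item They have only finitely many indecomposable summands up to isomorphism.
\item Their indecomposable summands have bounded dimension.
\item $G$ has type $A$ and $J$ consists of one end node of the Dynkin diagram, i.e.\ $Y_J$ is a projective space.
\end{enumerate}
\end{thm}

For example, the Pl\"ucker coordinate ring of the Grassmannian of $r$-planes in $k^n$ has infinitely many indecomposable $SL_n(\F_q)$-summands whenever $2\le r\le n-2$. When $G$ is not simply laced our results cover many sets $J$, but not all of them, see Section \ref{open}.

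The method is to restrict to an elementary abelian $p$-subgroup $E$ and to test freeness over a generic element $u$ of its group algebra. The coefficients of $u$ are transcendental over $k$. For a graded module over a ring of invariants, the points at which freeness fails form a closed set. We show that this set is defined over $k$ if the indecomposable summands have bounded dimension. We then compute it for suitable sums of dual Weyl modules. In rank two we induce in two steps through a minimal parabolic subgroup, choosing the weight so that the first step gives the Steinberg module of the Levi factor. This produces a vector bundle whose fibres, along a line fixed by $E$, are free over $u$ except at finitely many points. Some of these points move with $u$, so the set is not defined over $k$.

Section 2 contains the criterion, and Section 3 contains the computations and the proofs of both theorems. In Section 4 we exhibit the large summands explicitly for $SL_3(\F_2)$ and discuss the cases left open.

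The rank one case goes back to Glover \cite{Gl} and to Alperin and Kov\'acs \cite{AK}. After the theorem of Karagueuzian and Symonds, Bleher and Chinburg \cite{BC} studied the same finiteness property for coordinate rings of projective schemes with a finite group action, and established it under various hypotheses. It does not hold for all graded rings, as is recalled in the introduction to \cite{Sy}. We know of no earlier work deciding it for the dual Weyl modules of a group of rank greater than one. Several ingredients of our proof come from elsewhere. The multiplicity modules in the proof of Proposition \ref{rational} are those of Symonds \cite{Sy}. Freeness over shifted cyclic subgroups is the basis of Carlson's rank varieties \cite{Ca}, and generic points were used in this setting by Benson, Carlson and Rickard \cite{BCR}. Induction of a Steinberg module from a parabolic subgroup is a standard way of bounding support varieties, see \cite{NPV}.

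\section{A criterion for large summands}

\subsection{Notation and background}

Let $\Gamma$ be a finite group. We call a family of finite dimensional $k\Gamma$-modules \emph{bounded} if the indecomposable summands of its members have bounded dimension. A bounded family stays bounded when we restrict to a subgroup or pass to direct summands. In particular, to prove that a family is unbounded for $G(\F_q)$ it is enough to do so for a subgroup of $G(\F_p)$.

We quote four results.

\begin{enumerate}
\item[(KS)] If $V$ is a finite dimensional module for $\Gamma$ over a finite field, then the modules $\Sym^n V$, $n\ge 0$, have only finitely many indecomposable summands up to isomorphism \cite{KS}. This remains true after extending scalars to $k$.

\item[(L)] Let $I\subset\Pi$ and let $G_I$ be the derived group of the corresponding Levi subgroup. The sum of the weight spaces $\nabla(\lambda)_\mu$ with $\mu\in\lambda+\Z I$ is a $G_I$-summand of $\nabla(\lambda)$. It is the dual Weyl module for $G_I$ whose highest weight is the restriction of $\lambda$ \cite[II.5.21]{J}.

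\item[(HS)] A composite of $2^d-1$ non-isomorphisms between indecomposable modules of length at most $d$ is zero. This is the Harada--Sai lemma \cite[VI.1]{ARS}.

\item[(Ku)] Let $(O,\mathfrak m)$ be a noetherian local ring of characteristic $p$ and dimension $d$, and let $\mathfrak m^{[p]}$ be the ideal generated by the $p$-th powers of the elements of $\mathfrak m$. If $O/\mathfrak m^{[p]}$ has length $p^d$, then $O$ is regular \cite{Ku}.
\end{enumerate}

Let $E=\langle g_1,\dots,g_m\rangle$ be an elementary abelian group of order $p^m$. Let $K$ be an algebraic closure of the rational function field $k(\zeta_1,\dots,\zeta_m)$. A subscript $K$ denotes extension of scalars from $k$ to $K$. We set
\begin{equation}\label{u}
u=\zeta_1(g_1-1)+\dots+\zeta_m(g_m-1)\in KE .
\end{equation}
Then $u^p=0$, and $u$ generates a subalgebra $\Lambda\cong K[u]/(u^p)$. A $\Lambda$-module is called \emph{$u$-free} if it is free over $\Lambda$. For any $\Lambda$-module $M$ put
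$$H(M)=\bigl(\ker u/u^{p-1}M\bigr)\oplus\bigl(\ker u^{p-1}/uM\bigr).$$
Every $\Lambda$-module is a direct sum of cyclic ones, so $M$ is $u$-free iff $H(M)=0$. Since $H(M)$ is the homology of a complex of period two, a short exact sequence $0\to M'\to M\to M''\to 0$ gives a periodic exact sequence
\begin{equation}\label{les}
H(M')\to H(M)\to H(M'')\to H(M')\to H(M).
\end{equation}
Hence if two of the three modules are $u$-free, so is the third. For a $kE$-module $M$ we write $H(M)$ in place of $H(M_K)$.

\begin{lem}\label{trunc}
Let $D=K[d_0,\dots,d_{r-1}]/(d_0^p,\dots,d_{r-1}^p)$, with maximal ideal $\mathfrak m_D$. Let $u$ act on $D$ as multiplication by an element $v\in\mathfrak m_D$. Then $D$ is $u$-free iff $v\notin\mathfrak m_D^2$.
\end{lem}

\begin{proof}
All elements of $\mathfrak m_D$ have $p$-th power zero. If $v\notin\mathfrak m_D^2$ we may therefore replace one of the generators $d_j$ by $v$, and freeness is clear. If $v\in\mathfrak m_D^2$, lift it to a non-zero element $\tilde v$ in the square of the maximal ideal of $K[[d_0,\dots,d_{r-1}]]$. The quotient of this ring by $\tilde v$ has dimension $r-1$ and is not regular. By (Ku) we get $\dim D/vD\ne p^{r-1}$, so $D$ is not $u$-free.
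\end{proof}

\subsection{The non-free locus}

Let $A$ be a finitely generated commutative $K$-algebra. Let $M$ be a finitely generated $A$-module with an $A$-linear action of $\Lambda$. Then $H(M)$ is a finitely generated $A$-module, and its formation commutes with localisation. We denote by $\cZ(M)$ its support in the maximal spectrum of $A$. Thus $\cZ(M)$ is a closed set, and a point $\mathfrak p$ lies in it iff $M_{\mathfrak p}$ is not $u$-free.

\begin{lem}\label{cut}
Let $\mathfrak p$ be a maximal ideal of $A$ and let $f_1,\dots,f_c\in\mathfrak p$ be a regular sequence on $M_{\mathfrak p}$. Then $\mathfrak p\in\cZ(M)$ iff $\mathfrak p\in\cZ(M/(f_1,\dots,f_c)M)$.
\end{lem}

\begin{proof}
By induction we may take $c=1$. According to (\ref{les}), $H(M/f_1M)_{\mathfrak p}$ vanishes iff $f_1$ acts bijectively on $H(M)_{\mathfrak p}$. By Nakayama's lemma this happens iff $H(M)_{\mathfrak p}=0$.
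\end{proof}

\subsection{Rationality}

Now let $A$ be a finitely generated commutative graded $k$-algebra. Let $M=\bigoplus_n M_n$ be a finitely generated graded $A$-module with finite dimensional components. Assume that $E$ acts on $M$ by $A$-linear maps of degree zero. We write $\cZ(M)$ for $\cZ(M_K)$. It is a closed subset of the set of $K$-points of $\Spec A$.

\begin{prop}\label{rational}
If the family of $kE$-modules $M_n$ is bounded, then $\cZ(M)$ is defined over $k$, i.e.\ it is the zero set of an ideal of $A$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be a set of representatives for the indecomposable summands of the $M_n$, and let $\mathcal C$ be the category of finite direct sums of members of $\mathcal I$. Its radical, denoted $\rad$, consists of the maps none of whose components between indecomposable summands is an isomorphism. By (HS) we have $\rad^e=0$ for some $e$.

For $U\in\mathcal C$ let $H_i(U)\subset H(U)$ be the sum of the images of all $H(\varphi)$ with $\varphi\in\rad^i(U',U)$ and $U'\in\mathcal C$. This defines subfunctors
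$$H=H_0\supset H_1\supset\dots\supset H_e=0 .$$
Each quotient $\bar H_i=H_i/H_{i+1}$ annihilates the radical. So evaluation gives a natural map
$$\bigoplus_{I\in\mathcal I}\bigl(\Hom_{kE}(I,U)/\rad(I,U)\bigr)\otimes_k\bar H_i(I)\longrightarrow\bar H_i(U).$$
As $k$ is algebraically closed, $\End_{kE}(I)/\rad(I,I)=k$. Hence this map is an isomorphism for $U\in\mathcal I$, and then for all $U\in\mathcal C$.

Homogeneous elements of $A$ act as $kE$-homomorphisms between the $M_n$. Therefore $H(M)$ has a filtration by the $A_K$-submodules $\bigoplus_nH_i(M_n)$, and its quotients are the $A_K$-modules
$$\bigoplus_{I\in\mathcal I}M(I)\otimes_k\bar H_i(I),\qquad\text{where } M(I)=\bigoplus_n\Hom_{kE}(I,M_n)/\rad(I,M_n).$$
Here $A$ acts on the first factor and $K$ on the second. If $\bar H_i(I)\neq0$, the annihilator of the corresponding summand is $\Ann_A(M(I))\otimes_kK$.

Let $\mathfrak a$ be the intersection of the ideals $\Ann_A M(I)$ over all $I$ with $H(I)\ne0$. Then $\mathfrak a_K$ is the intersection of the annihilators of the $e$ quotients in the filtration. Consequently
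$$(\mathfrak a_K)^e\subset\Ann_{A_K}H(M)\subset\mathfrak a_K ,$$
and $\cZ(M)$ is the zero set of $\mathfrak a$.
\end{proof}

A non-empty locally closed set defined over $k$ contains a $k$-point. This gives the form in which we shall use the proposition.

\begin{cor}\label{criterion}
Let $f:C\to\Spec A$ be a morphism of $k$-varieties. Suppose that $f^{-1}(\cZ(M))\subset C(K)$ is non-empty and contains no $k$-point. Then the family of $kE$-modules $M_n$ is unbounded.
\end{cor}

\section{Main results}

\subsection{Point-hyperplane flags}\label{incidence}

In this subsection $G=SL_{m+1}$ with $m\ge2$, and $\omega_1,\dots,\omega_m$ are the fundamental weights in their usual order. Let $x_0,\dots,x_m$ be the standard basis of $V=\nabla(\omega_1)$, and let $h_0,\dots,h_m$ be the dual basis of $V^*$. Set
$$R=k[x_0,\dots,x_m,h_0,\dots,h_m]/(Q),\qquad Q=x_0h_0+x_1h_1+\dots+x_mh_m .$$
The variety of point-hyperplane flags is the hypersurface $Q=0$ in $\PP^m\times\PP^m$. The component of $R$ of degree $a$ in the $x_i$ and degree $b$ in the $h_i$ is
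\begin{equation}\label{Rab}
R_{a,b}=\nabla(a\omega_1+b\omega_m).
\end{equation}

For $1\le i\le m$ let $g_i\in SL_{m+1}(\F_p)$ be the root element with
$$g_i(x_0)=x_0+x_i,\qquad g_i(h_i)=h_i-h_0,$$
which fixes the remaining variables. These elements generate an elementary abelian group $E$ of order $p^m$, and we take $u$ as in (\ref{u}). From now on in this subsection we fix
$$r=m-1,\qquad a=p^{r}-1 .$$

Let $N\subset K[x_0,\dots,x_m]$ consist of the polynomials of degree at most $a$ in $x_0$. It is $E$-stable, and it is a free graded $K[x_1,\dots,x_m]$-module with basis $1,x_0,\dots,x_0^a$. Observe that $N_t=\Sym^tV_K$ for $t\le a$.

\begin{lem}\label{line}
The set $\cZ(N)\subset K^m$ is a line $\ell$ through the origin. No non-zero linear form with coefficients in $k$ vanishes on $\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{cut}, a point $c\in K^m$ lies in $\cZ(N)$ iff the fibre of $N$ at $c$ is not $u$-free. This fibre is the space of polynomials in $x_0$ of degree at most $a$. On it $g_i$ acts as the translation
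$$\sum_{n=0}^a c_i^n\,\partial^{(n)},\qquad\text{where }\partial^{(n)}x_0^j=\binom jn x_0^{j-n}.$$

The operators $\partial^{(n)}$ span an algebra $D$ as in Lemma \ref{trunc}, with generators $d_j=\partial^{(p^j)}$. If $n=\sum_j n_jp^j$ is the $p$-adic expansion, then $\partial^{(n)}$ is a non-zero multiple of $\prod_j d_j^{n_j}$. All the binomial coefficients $\binom an$ with $0\le n\le a$ are prime to $p$, so the fibre is the free $D$-module generated by $x_0^a$. Modulo $\mathfrak m_D^2$ the element $u$ acts as
$$\sum_{j=0}^{r-1}\Bigl(\sum_{i=1}^m\zeta_ic_i^{p^j}\Bigr)d_j .$$
By Lemma \ref{trunc}, $\cZ(N)$ is thus the solution space of the $r$ linear equations
$$\sum_{i=1}^m\zeta_i^{1/p^j}c_i=0,\qquad 0\le j<r .$$

Put $\eta_i=\zeta_i^{1/p^{r-1}}$. These elements are algebraically independent over $k$. Deleting the $i$-th column from the $r\times m$ coefficient matrix leaves, up to sign, the minor
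$$\det\bigl(\eta_l^{p^j}\bigr)_{l\ne i,\ 0\le j<r}.$$
It is a non-zero polynomial, and each of its monomials involves exactly the variables $\eta_l$ with $l\neq i$. Hence the $m$ minors are linearly independent over $k$. It follows that the solution space is a line. This line is spanned by the vector of signed minors, which gives the second statement.
\end{proof}

\begin{lem}\label{bij}
Let $y$ be a linear form in $K[x_1,\dots,x_m]$ which does not vanish on $\ell$. Then multiplication by $y$ is an isomorphism $H(N_{t-1})\to H(N_t)$ for all $t\ge a$. Moreover, $H(N_a)\neq0$.
\end{lem}

\begin{proof}
The module $\bar N=N/yN$ is free over a polynomial ring $K[y_1,\dots,y_r]$, with generators in degrees $0,\dots,a$. By Lemmas \ref{cut} and \ref{line} we have $\cZ(\bar N)=\{0\}$. So each localisation of $\bar N$ at a non-empty product of the $y_i$ is $u$-free.

The \v Cech complex gives an exact sequence of graded $\Lambda$-modules
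$$0\to\bar N\to\bigoplus_i\bar N_{y_i}\to\dots\to\bar N_{y_1\cdots y_r}\to N'\to0 .$$
Here $N'$ is the top local cohomology of $\bar N$, which vanishes in degrees greater than $a-r$. For $t\ge a$ the module $\bar N_t$ therefore has a finite right resolution by $u$-free modules, and hence is itself $u$-free. Now apply (\ref{les}) to the sequence $0\to N_{t-1}\to N_t\to\bar N_t\to0$ to get the first statement.

The support of $H(N)$ is a line, so $H(N)$ is infinite dimensional. Thus $H(N_t)\ne0$ for some $t\ge a$, and the second statement follows from the first.
\end{proof}

\begin{prop}\label{typeA}
The family of $kE$-modules $\nabla\bigl((p^{m-1}-1)\omega_1+b\omega_m\bigr)$, $b\ge0$, is unbounded.
\end{prop}

\begin{proof}
Put $M=\bigoplus_bR_{a,b}$. This is a finitely generated module over the ring of invariants
$$A=k[h_0,\nu_1,\dots,\nu_m],\qquad \nu_i=h_i^p-h_0^{p-1}h_i .$$
Multiplication by $h_0$ is injective on $M$. By Lemma \ref{cut} the intersection of $\cZ(M)$ with the hyperplane $h_0=0$ equals $\cZ(\bar M)$, where $\bar M=M/h_0M$.

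On $\bar M$ the action of $E$ commutes with that of $k[h]=k[h_1,\dots,h_m]$, and $\nu_i$ acts as $h_i^p$. There is an exact sequence of modules for $K[h]$ and $E$
$$0\to N_{a-1}\otimes K[h]\to N_a\otimes K[h]\to\bar M_K\to0 ,$$
in which the first map is multiplication by $x_1h_1+\dots+x_mh_m$. By Lemma \ref{bij} the spaces $H(N_{a-1})$ and $H(N_a)$ have the same positive dimension. So the induced map
$$H(N_{a-1})\otimes K[h]\to H(N_a)\otimes K[h]$$
is given by a square matrix of linear forms. Its determinant $\delta\in K[h]$ is homogeneous of positive degree. By (\ref{les}) the support of $H(\bar M)$ as a $K[h]$-module is the zero set of $\delta$.

Since $m\ge2$, the polynomial $\delta$ has a zero in $K^m\setminus\{0\}$. On the other hand, let $b\in k^m$ be non-zero. By Lemma \ref{line} the form $\sum_ib_ix_i$ does not vanish on $\ell$, and then Lemma \ref{bij} shows that $\delta(b)\ne0$.

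We can now apply Corollary \ref{criterion} to the morphism
$$\mathbb A^m\setminus\{0\}\to\Spec A,\qquad (b_1,\dots,b_m)\mapsto(0,b_1^p,\dots,b_m^p).$$
It is injective on $K$-points, so the preimage of $\cZ(M)$ is exactly the set of non-zero zeros of $\delta$.
\end{proof}

\subsection{Types $B_2$ and $G_2$}

Here $G$ has type $B_2$ or $G_2$, with long simple root $\alpha$ and short simple root $\beta$. We abbreviate $\omega=\omega_\beta$ and $W=\nabla(\omega)$. In type $B_2$ we view $G$ as $Sp_4$. Then $W$ has the weights $\pm\varepsilon_1,\pm\varepsilon_2$, and the long roots are $\pm2\varepsilon_1,\pm2\varepsilon_2$. In type $G_2$ the weights of $W$ are $0$ and the six short roots. In both cases the weight spaces are one-dimensional, and we choose a basis vector $s_\mu$ in each.

Let $P\supset B$ be the minimal parabolic subgroup belonging to $\alpha$. Put $Y=G/P$, and let $\mathcal L$ be the line bundle on $Y$ associated with $\omega$. It embeds $Y$ as $\PP^3$ in type $B_2$, and as a smooth quadric in $\PP^6$ in type $G_2$. Accordingly the ring $R=\bigoplus_nH^0(Y,\mathcal L^n)$ is either $\Sym W$ or $\Sym W/(Q)$, with $Q$ an invariant quadratic form.

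As a $P$-module, $W$ has a two-dimensional simple subquotient with weights $\omega-\beta$ and $\omega-\beta-\alpha$. The associated vector bundle $\mathcal V$ on $Y$ is an equivariant subquotient of $W\otimes\mathcal O_Y$. We set
$$\mathcal F=\Sym^{p-1}\mathcal V .$$
The fibre of $\mathcal F$ at the base point is the Steinberg module of the Levi factor of $P$, twisted by a character. Since $\omega-\beta=\omega_\alpha-\omega$, transitivity of induction $\Ind_B^G=\Ind_P^G\circ\Ind_B^P$ gives
\begin{equation}\label{stages}
H^0(Y,\mathcal F\otimes\mathcal L^{b+p-1})=\nabla((p-1)\omega_\alpha+b\omega)\qquad\text{for } b\ge0 .
\end{equation}
The left hand side vanishes for $b<0$.

Choose long roots $\gamma$ and $\delta$ as follows. In type $B_2$ they are $2\varepsilon_1$ and $2\varepsilon_2$. In type $G_2$ they are any two long roots at an angle of $60^\circ$. Comparing lengths shows that
\begin{equation}\label{far}
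\text{no two weights of $W$ differ by } i\gamma+j\delta\text{ with } i,j\ge0,\ i+j\ge2 .
\end{equation}
The root subgroups for $\gamma$ and $\delta$ commute. We let $g_1,g_2\in G(\F_p)$ be non-trivial elements in them and put $E=\langle g_1,g_2\rangle$. By (\ref{far}),
\begin{equation}\label{square}
(g_i-1)(g_j-1)W=0\qquad\text{for all } i,j .
\end{equation}

Let $\Omega$ be the set of weights $\mu$ of $W$ for which $\mu-\gamma$ or $\mu-\delta$ is also a weight. In type $B_2$ we have $\Omega=\{\varepsilon_1,\varepsilon_2\}$, and in type $G_2$ the set $\Omega$ consists of three consecutive short roots. In either case the non-zero weights of $W$ form the disjoint union of $\Omega$ and $-\Omega$. Put
$$\bar R=R/(s_\mu\mid\mu\in\Omega),$$
and let $Y_0\subset Y$ be the corresponding closed subscheme.

\begin{lem}\label{fixed}
The $s_\mu$ with $\mu\in\Omega$ are $E$-invariant and form a regular sequence in $R$. The group $E$ acts trivially on $\bar R$. The reduced scheme of $Y_0$ is the linear space with coordinates $s_{-\mu}$, $\mu\in\Omega$.
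\end{lem}

\begin{proof}
Invariance follows from (\ref{far}). Each $g_i-1$ maps $W$ into the span of the $s_\mu$ with $\mu\in\Omega$, so $E$ acts trivially on $\bar R$. In type $B_2$ the other statements are obvious.

In type $G_2$ the form $Q$ has weight zero, and hence
$$Q=c_0s_0^2+\sum_{\mu\in\Omega}c_\mu s_\mu s_{-\mu}.$$
Smoothness of the quadric forces $c_0\neq0$. So $\bar R$ is the polynomial ring in $s_0$ and the $s_{-\mu}$, modulo $s_0^2$. This gives the remaining statements.
\end{proof}

It follows that $n_i=g_i-1$ acts on $\mathcal V|_{Y_0}$ as an $\mathcal O_{Y_0}$-linear endomorphism. By (\ref{square}) we have $n_in_j=0$ for all $i,j$.

Let $\mu_1\in-\Omega$ be the weight orthogonal to $\gamma$, and let $\mu_2\in-\Omega$ be the weight orthogonal to $\delta$. Let $y_i\in Y_0$ be the $T$-fixed point at which $s_{\mu_i}$ is the only non-zero coordinate. The stabiliser of $y_1$ is a conjugate of $P$. Its Levi factor has roots $\pm\gamma$, and its unipotent radical contains $g_2$. Hence on the fibre $\mathcal V_{y_1}$ we have $n_1\neq0$ and $n_2=0$. In the same way $n_2\ne0$ on $\mathcal V_{y_2}$.

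Let $C\subset Y_0$ be the line through $y_1$ and $y_2$, and let $C'\subset C$ be the open subset where $n_1\neq0$.

\begin{lem}\label{frame}
Locally on $Y_0$, near any point of $C'$, the bundle $\mathcal V|_{Y_0}$ has a basis $e_1,e_2$ with
$$n_1e_1=e_2,\qquad n_1e_2=0,\qquad n_2=\varphi\, n_1$$
for a regular function $\varphi$. The restriction of $\varphi$ to $C'$ is a well defined non-constant function.
\end{lem}

\begin{proof}
Choose a local section $e_1$ such that $e_2=n_1e_1$ is non-zero at the given point. Since $n_1^2=0$, the sections $e_1,e_2$ form a local basis and $n_1e_2=0$. Also $n_2e_2=n_2n_1e_1=0$. Write $n_2e_1=\psi e_1+\varphi e_2$. Applying $n_1$ gives $\psi=0$, so $n_2=\varphi n_1$, and this equation determines $\varphi$.

We have $\varphi(y_1)=0$. As $n_2$ is non-zero at $y_2$, it does not vanish identically on $C'$, and neither does $\varphi$.
\end{proof}

\begin{prop}\label{ranktwo}
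The family of $kE$-modules $\nabla((p-1)\omega_\alpha+b\omega_\beta)$, $b\ge0$, is unbounded.
\end{prop}

\begin{proof}
Let $M=\bigoplus_nH^0(Y,\mathcal F\otimes\mathcal L^n)$. By (\ref{stages}) its non-zero components are the modules in question. It is finitely generated over $R$, and hence over $A=R^E$. Away from the vertex of the cone $\Spec R$, the sheaf defined by $M$ is the pullback of $\mathcal F$.

Let $\widehat C'\subset\Spec R$ be the cone over $C'$ with the vertex removed. Take a $K$-point $z$ of $\widehat C'$, lying over $y\in C'(K)$, and let $\mathfrak p$ be its image in $\Spec A_K$. Since $z$ is fixed by $E$, it is the only point above $\mathfrak p$. So $(M_K)_{\mathfrak p}$ is the stalk of $M_K$ at $z$, which is a free module over the local ring of $z$.

By Lemmas \ref{fixed} and \ref{cut}, the point $\mathfrak p$ lies in $\cZ(M)$ iff the module
$$M'=(M_K)_{\mathfrak p}/(s_\mu\mid\mu\in\Omega)(M_K)_{\mathfrak p}$$
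is not $u$-free. Let $O$ be the local ring of $\Spec\bar R_K$ at $z$. We use the basis from Lemma \ref{frame} and identify $e_1^je_2^{p-1-j}$ with $x^j$. Then $M'$ becomes the $O$-module of polynomials in $x$ of degree less than $p$. The elements $g_1$ and $g_2$ act $O$-linearly by $x\mapsto x+1$ and $x\mapsto x+\varphi$. Therefore
$$u\,x^j=j\,\theta\,x^{j-1}+\text{terms of lower degree},\qquad\text{where }\theta=\zeta_1+\zeta_2\varphi\in O .$$

If $\theta$ is a unit, the elements $u^ix^{p-1}$ with $0\le i<p$ form an $O$-basis of $M'$, and $M'$ is $u$-free. If $\theta$ is not a unit, the constant polynomial $1$ lies in $\ker u$ but not in $u^{p-1}M'=\theta^{p-1}O$, and $M'$ is not $u$-free. We conclude that
$$\mathfrak p\in\cZ(M)\iff\varphi(y)=-\zeta_1/\zeta_2 .$$

No $k$-point $y$ satisfies this equation, because $\zeta_1/\zeta_2\notin k$. But $\varphi$ is a non-constant rational function on the projective line $C$, so the equation has a solution in $C(K)$. This solution is not a $k$-point, and so it lies in $C'$, whose complement consists of finitely many $k$-points. Now apply Corollary \ref{criterion} to $\widehat C'\to\Spec A$.
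\end{proof}

\subsection{Arbitrary rank}

We return to a general $G$. Subsets of $\Pi$ are regarded as full subdiagrams of the Dynkin diagram. In a diagram of type $D_{m+1}$ with $m\ge2$, the \emph{vector node} is the node whose fundamental module is the natural $(2m+2)$-dimensional one. For $D_3=A_3$ this is the middle node. For $D_4$ it may be taken to be any of the three end nodes.

\begin{thm}\label{general}
Let $J\subset\Pi$, and suppose that one of the following holds.
\begin{enumerate}
\item $J$ contains two adjacent nodes.
\item $J$ contains both end nodes of a subdiagram of type $A_m$ with $m\ge2$.
\item $J$ contains the vector node of a subdiagram of type $D_{m+1}$ with $m\ge2$.
\end{enumerate}
Then the family of $kG(\F_q)$-modules $\nabla(\lambda)$, $\lambda\in X_J^+$, is unbounded.
\end{thm}

\begin{proof}
By (L) we may replace $G$ by $G_I$, where $I$ is the subdiagram in question. Case (2) is then Proposition \ref{typeA}. In case (1) the group has type $A_2$, $B_2$ or $G_2$, so Proposition \ref{typeA} or Proposition \ref{ranktwo} applies.

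In case (3) we have $G=\mathrm{Spin}_{2m+2}$. Let $\omega$ be the fundamental weight of the vector node. Then $\nabla(d\omega)$ is the component of degree $d$ in the coordinate ring of the smooth quadric in $\PP^{2m+1}$. For a suitable Levi subgroup, with derived group $SL_{m+1}$, the module $\nabla(\omega)$ restricts to $V\oplus V^*$, and the quadric is given by the form $Q$ from Section \ref{incidence}. So as $SL_{m+1}$-modules
$$\nabla(d\omega)=\bigoplus_{a+b=d}R_{a,b}.$$
By (\ref{Rab}), every module in Proposition \ref{typeA} is therefore a summand of some $\nabla(d\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{general}(1) with $J=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If (3) holds, the modules are the symmetric powers of the natural module or of its dual, so (KS) gives (1). Clearly (1) implies (2).

Assume (2), and let $\alpha\in J$. If $\alpha$ has two neighbours, it is the middle node of a subdiagram of type $A_3$. This is excluded by Theorem \ref{general}(3). So $\alpha$ is an end node.

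Suppose that the diagram has a branch node. Take the path from $\alpha$ to the branch node, together with the two other neighbours of the branch node. This is a subdiagram of type $D$ with vector node $\alpha$, which is again excluded. Hence $G$ has type $A$ and $J$ consists of end nodes. By Theorem \ref{general}(2) it cannot contain two of them.
\end{proof}

\begin{cor}
Let $2\le r\le n-2$. The homogeneous components of the Pl\"ucker coordinate ring of the Grassmannian of $r$-planes in $k^n$ form an unbounded family for $SL_n(\F_q)$. The same holds for the coordinate ring of a smooth split quadric of even dimension $2m\geq 4$ and the group $\mathrm{Spin}_{2m+2}(\F_q)$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item Weyl modules are dual to dual Weyl modules, so all the above results hold for them as well.
\item The module $R_{a,b}$ is the cokernel of the injective map
$$\Sym^{a-1}V\otimes\Sym^{b-1}V^*\to\Sym^aV\otimes\Sym^bV^*.$$
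By (KS) applied to $V\oplus V^*$, the sources and targets of these maps have only finitely many indecomposable summands altogether. So the finiteness is already lost by imposing one invariant quadratic relation.
\end{enumerate}
\end{rem}

\section{An example and the remaining cases}

\subsection{Explicit summands}

The proofs above do not exhibit the large summands. In the smallest case they can be written down.

\begin{example}
Take $p=2$ and $m=2$ in Section \ref{incidence}, so that $a=1$ and $E$ is a Klein four group in $SL_3(\F_2)$. We claim that as a $kE$-module $\nabla(\omega_1+2n\omega_2)$ is the direct sum of a free module and an indecomposable module of dimension $4n+3$.

We have $k[h_0,h_1,h_2]=k[\nu_1,\nu_2]\otimes L$, where $L$ is the free $k[h_0]$-module on $1,h_1,h_2,h_1h_2$. Here $L_0=k$, the module $L_1$ has basis $h_0,h_1,h_2$, and $L_t\cong kE$ for $t\ge2$. Let $S_j$ denote the trivial module of forms of degree $j$ in $\nu_1,\nu_2$.

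Discarding free summands, we see that in the stable module category $R_{1,2n}$ is the cone of a map $S_{n-1}\otimes L_1\to S_n\otimes V$ induced by multiplication by $Q$. Since $h_i^2=\nu_i+h_0h_i$, this map is
$$fh_0\mapsto0,\qquad fh_1\mapsto f\nu_1x_1,\qquad fh_2\mapsto f\nu_2x_2 .$$
To form the cone we embed $L_1$ in a free module $kE\cdot e$ by $h_1\mapsto(g_2-1)e$ and $h_2\mapsto(g_1-1)e$.

Put $f_j=\nu_1^j\nu_2^{n-j}$ and $f_j'=\nu_1^j\nu_2^{n-1-j}$. The cone has a basis consisting of the $f_jx_0$, $f_jx_1$, $f_jx_2$ with $0\le j\le n$ and the $f_j'e$ with $0\le j<n$. The elements $f_jx_1$ and $f_jx_2$ are invariant, and
\begin{align*}
(g_1-1)f_jx_0&=f_jx_1, & (g_2-1)f_jx_0&=f_jx_2,\\
(g_1-1)f'_je&=f_jx_2, & (g_2-1)f'_je&=f_{j+1}x_1 .
\end{align*}
These relations link all $4n+3$ basis vectors in a single zigzag running from $f_0x_1$ to $f_nx_2$. So the cone is one of the classical indecomposable modules of odd dimension for the Klein four group. This proves the claim.
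\end{example}

\subsection{What is left open}\label{open}

Theorem \ref{general} applies in all types, but when $G$ is not simply laced it does not give a full classification of the sets $J$. Among the sets it leaves out is the first node in type $C_n$. There $Y_J=\PP^{2n-1}$, and finiteness holds by (KS). The smallest case we have not decided is the three-dimensional quadric for $Sp_4$. We do not know the answer for any quadric of odd dimension at least three, nor for the Lagrangian Grassmannians. We have also not treated the twisted groups of Lie type.

\end{document}
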